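\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{K\"ahler--Einstein metrics on hypersurfaces in Grassmannians, and their cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\bC}{{\bf C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Gr}{{\rm Gr}}

\section{Introduction}

Let $X$ be a Grassmannian, a Lagrangian Grassmannian or a spinor variety, of dimension $n$ and index $\iota$, and let $D\subset X$ be a smooth hypersurface of degree $d<\iota$. Then $D$ is a Fano manifold. We ask whether $D$ has a K\"ahler--Einstein metric, and for which $\beta$ there is a K\"ahler--Einstein metric on $X$ with cone angle $2\pi\beta$ along $D$. We answer both questions for {\it every} smooth $D$ with
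$$ d\geq 5\iota^{2}/n. $$
The manifold $D$ is K-stable, hence K\"ahler--Einstein (Theorem 1 below), and the cone metric exists precisely when $\beta>(\iota-d)/dn$ (Theorem 2). For instance this covers all Fano degrees $d\geq 20$ in $\Gr(r,2r)$, and all Fano degrees $d\geq 6$ once $r$ is large. The ratio of the index of $D$ to that of $X$ can thus be arbitrarily close to $1$.

Donaldson \cite{Do} set up the linear theory of cone metrics in order to find K\"ahler--Einstein metrics by varying the angle. That programme led to the equivalence between existence and K-polystability \cite{CDS}, \cite{Ti}. What remains is to decide stability, and it is hard to do this for all the smooth members of a family of large index. For hypersurfaces in projective space there are the theorems of Fujita \cite{Fu2} in index one and of Abban and Zhuang \cite{AZ}, \cite{AZ2} in index two, or when the dimension is at least the cube of the index. See \cite{XZ}, \cite{CDG}, \cite{LX} for the conjectures and for recent work. Less is known in Grassmannians. Arezzo and Della Vedova \cite{AD} studied Futaki invariants of complete intersections, and Fujita \cite{Fu1} showed that a smooth hyperplane section of $\Gr(2,5)$ is K-unstable. Stability of the tangent bundle, which is a necessary condition, is studied by J. Liu \cite{Liu}. We know of no earlier existence theorem for all smooth hypersurfaces of a given degree in Grassmannians of large rank, when the degree is small compared with the index.

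The range of cone angles has its own history. For an anticanonical divisor the range conjectured in \cite{Do} is not always correct \cite{Sz}. When $D$ is Fano, Li and Sun \cite{LS} found the lower bound for $\beta$ stated above, and showed that it is sharp for a conic in the plane. Biquard and Guenancia \cite{BG} constructed the metrics for angles just above this bound, starting from a K\"ahler--Einstein metric on $D$. Our deduction of Theorem 2 follows the interpolation method of \cite{LS}. The main new point is Theorem 1.

Adjunction, as developed in \cite{AZ}, estimates the stability of a variety from that of a divisor in it. We need to go in the opposite direction. In Section 2 we reduce Theorem 1 to two propositions. The first, proved in Section 3, says that vanishing in the direction normal to $D$ contributes to the expected order of a section with coefficient $1/(n+1)$, much less than the coefficient $1/\iota$ suggested by the semistability of $X$. The proof combines a Wronskian with Kempf's theory of instability \cite{Ke}, and is related in spirit to the degeneration argument of de Fernex, Ein and Musta\c{t}\u{a} \cite{FEM}. The second, proved in Section 4, extends sections from $D$ to $X$ without losing their order of vanishing. Here we differentiate sections, as do Ein, K\"uchle and Lazarsfeld \cite{EKL}, and patch plurisubharmonic weights by Richberg's method, as do Collins and Tosatti \cite{CT}. Section 5 treats cone angles. The method needs $n$ to be large compared with $\iota$, so it says nothing about hypersurfaces in projective space; Section 6 explains this limitation.

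\section{A stability estimate}

Write $H$ for the ample generator of the Picard group of $X$, so that $-K_{X}=\iota H$. The three families are as follows. The number $\kappa$ will appear in Proposition 1.
$$
\begin{array}{l|c|c|c}
 X & n & \iota & \kappa\\ \hline
 \Gr(r,r+s),\ r\leq s & rs & r+s & (r+s)/r\\
 \mbox{Lagrangian $r$-planes in $\bC^{2r}$} & r(r+1)/2 & r+1 & 2\\
 \mbox{spinor variety of ${\rm SO}(2r)$} & r(r-1)/2 & 2r-2 & 2
\end{array}
$$
We assume throughout that $n>5\iota$, which is implied by the inequalities $5\iota^{2}/n\leq d<\iota$. In each family
\begin{equation}\label{eq:kappa} 2\leq\kappa\leq \iota^{2}/n. \end{equation}
Fix a smooth divisor $D=\{f=0\}$ with $f\in H^{0}(X,dH)$ and $d<\iota$. Thus $-K_{D}=(\iota-d)H$. The restriction maps $H^{0}(X,kH)\rightarrow H^{0}(D,kH)$ are surjective, by Kodaira vanishing.

Let $M$ be either $X$ or $D$. For a prime divisor $F$ on a smooth birational model of $M$, let $A(F)$ be its log discrepancy and put
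$$ P(t)=\frac{\vol(H-tF)}{\vol(H)},\qquad S(F)=\int_{0}^{\infty}P(t)\,dt,\qquad \delta(M,H)=\inf_{F}\frac{A(F)}{S(F)}. $$
The stability threshold of $D$ is $\delta(D)=\delta(D,H)/(\iota-d)$. If $\delta(D)>1$ then $D$ is uniformly K-stable and has a unique K\"ahler--Einstein metric \cite{FO}, \cite{BJ}, \cite{BBJ}. Since $X$ is K\"ahler--Einstein, it is K-semistable, which means that $\delta(X,H)\geq\iota$.

\begin{thm}
(a) If $5\iota^{2}/n\leq d<\iota$ then, for every smooth $D\in\vert dH\vert$,
$$ \delta(D)\geq 1+0.09\,d/\iota. $$
In particular $D$ is K-stable and admits a K\"ahler--Einstein metric.

(b) There is an $r_{0}$ such that, for $r\geq r_{0}$, every smooth Fano hypersurface has $\delta(D)>1$ in the following cases: $d\geq 6$ in $\Gr(r,2r)$; $d\geq 4$ in the Lagrangian Grassmannian; $d\geq 10$ in the spinor variety.
\end{thm}

It is convenient to use valuations defined by local data. Take a holomorphic germ $\Phi:(\bC^{n},0)\rightarrow (X,p)$ whose Jacobian $J$ is not identically zero, and real weights $w_{1},\dots,w_{n}\geq 0$. For a convergent power series in the co-ordinates $y_{1},\dots,y_{n}$ of $\bC^{n}$, let $v$ be the least weight of a monomial which occurs in it. Through $\Phi$, this defines $v(g)$ for any section $g$ of $kH$. We call $v$ a {\it monomial valuation at $p$} and set
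$$ A(v)=v(J)+\sum w_{a},\qquad S(v)=\limsup_{k\rightarrow\infty}\ \max\ \frac{1}{kN_{k}}\sum_{j=1}^{N_{k}}v(g_{j}). $$
Here $N_{k}=h^{0}(X,kH)$ and the maximum is over the bases $(g_{j})$ of $H^{0}(X,kH)$. If $F$ is a divisor over $X$ then co-ordinates at a general point of $F$ exhibit $\ord_{F}$ as a monomial valuation, and the two definitions of $A$ and $S$ agree \cite{BJ}.

\begin{prop}
For any monomial valuation $v$ at a point of $D$,
$$ S(v)\leq \frac{v(f)}{n+1}+\frac{A(v)-v(f)}{\iota-\kappa}. $$
\end{prop}

\begin{prop}
Let $F$ be a divisor over $D$ with log discrepancy $A$. Let $\sigma>0$ and put $b=A+2d\sigma$. There is a monomial valuation $v$ on $X$, at a point of $D$, with
$$ v(f)=b,\qquad A(v)=A+b, $$
and with the following property. If $g\in H^{0}(D,kH)$ and $\ord_{F}(g)\geq\lambda$, where $0\leq\lambda\leq\sigma k$, then $g$ is the restriction of a section $G\in H^{0}(X,kH)$ with $v(G)\geq\lambda-A-b$.
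\end{prop}

These are proved in Sections 3 and 4. We now deduce Theorem 1 from them.

\

Fix $F$ over $D$, write $S=S(F)$, and put $S^{\sigma}=\int_{0}^{\sigma}P(t)dt$. The function $P$ is log-concave (\cite{La}, Section 11.4) and $P(0)=1$, so $P(\sigma+t)\leq P(\sigma)P(t)$. Hence the tail $R(\sigma)=S-S^{\sigma}$ satisfies $R\leq SP=-SR'$, which gives
\begin{equation}\label{eq:tail} S^{\sigma}\geq (1-e^{-\sigma/S})\,S. \end{equation}

Let $v$ be the valuation of Proposition 2. For each $m$ choose a basis of $H^{0}(D,mH)$ compatible with the filtration by $\ord_{F}$. As $m\rightarrow\infty$, the average of $\min(\ord_{F}(g),\sigma m)$ over this basis is $mS^{\sigma}+o(m)$. Lift each basis element $g$ to a section $G$ by Proposition 2, taking $\lambda=\min(\ord_{F}(g),\sigma m)$. The products $f^{j}G$ with $m=k-jd$ form a basis of $H^{0}(X,kH)$. Since $h^{0}(D,mH)$ grows like $m^{n-1}$, the average of $m/k$ over this basis tends to $n/(n+1)$, and the average of $j/k$ tends to $1/d(n+1)$. Therefore
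$$ (n+1)S(v)\geq nS^{\sigma}+b/d. $$
Comparing with Proposition 1, we get
$$ nS^{\sigma}\leq \frac{n+1}{\iota-\kappa}\,A+(1-d^{-1})(A+2d\sigma). $$
Put $\sigma=xS$ and use (\ref{eq:tail}). Since $F$ is arbitrary we find that, for all $x>0$,
\begin{equation}\label{eq:main}
\delta(D,H)\geq \frac{n(1-e^{-x})-2(d-1)x}{(n+1)/(\iota-\kappa)+1-d^{-1}}.
\end{equation}

{\bf Part (a).} Write $\tau=d/\iota<1$ and $w=n/\iota>5$. The hypothesis says that $1/w\leq\tau/5$. By (\ref{eq:kappa}) we have $\iota-\kappa\geq\iota(1-1/w)$ and $\iota\geq 2w>10$, so $1/n\leq 1/10w$. The denominator in (\ref{eq:main}) is therefore at most
$$ w\left(\frac{1+1/10w}{1-1/w}+\frac{1}{w}\right)\leq w\left(1+\frac{2.375}{w}\right)\leq w(1+0.48\tau). $$
Take $x=\log(4/\tau)$. We have $d/n\leq\tau^{2}/5$, and elementary calculus gives $\tau x\leq 1.2\tau+4e^{-2.2}\leq 1.2\tau+0.45$. So the numerator is at least
$$ n\left(1-0.25\tau-0.4\tau^{2}x\right)\geq n(1-0.43\tau-0.48\tau^{2})=n\big((1-\tau)(1+0.48\tau)+0.09\tau\big). $$
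As $(1-\tau)(1+0.48\tau)\leq 1$, it follows that $\delta(D,H)\geq\iota(1-\tau)(1+0.09\tau)$. This is the assertion, since $\iota(1-\tau)=\iota-d$.

\

{\bf Part (b).} In these three sequences $\kappa=2$, and $\iota^{2}/n$ tends to $q=4$, $2$, $8$ respectively as $r\rightarrow\infty$. By part (a) there are only finitely many degrees to consider, so we fix $d$. With $x=2\log\iota$, the inequality (\ref{eq:main}) gives
$$ \delta(D,H)\geq\iota-2-(1-d^{-1})q-o(1), $$
where the error depends only on $r$ and $d$. The right hand side exceeds $\iota-d$ for large $r$ provided that $d>2+(1-d^{-1})q$. This holds for $d\geq 6$, $4$, $10$ respectively, and the proof of Theorem 1 is complete.

\section{Bounding orders of vanishing by a Wronskian}

In this section we prove Proposition 1. We first find a semistable tensor attached to the sections of $kH$, and then show that it occurs as the leading term of a Wronskian.

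\subsection{The big cell}

A Zariski neighbourhood of $p\in X$ can be identified with a vector space $T$, with $p$ as origin. In the three families $T$ consists of the $r\times s$ matrices, the symmetric $r\times r$ matrices, or the skew $r\times r$ matrices. There is a trivialisation of $H$ over $T$ in which $V_{k}=H^{0}(X,kH)$ is the space of polynomials spanned by $k$-fold products of minors (of Pfaffians, in the third family), the empty minor $1$ being included. The space $V_{k}$ is preserved by translations, and by the linear action of the group $L={\rm GL}_{r}\times {\rm GL}_{s}$ or ${\rm GL}_{r}$. Translations act unipotently on $V_{k}$.

Suppose that a one-parameter subgroup of $L$ acts on the co-ordinates $z_{e}$ with weights $c_{e}$. Then its weight on the line $\Lambda^{N_{k}}V_{k}$ is
\begin{equation}\label{eq:weight} kN_{k}\,\iota^{-1}\sum c_{e}. \end{equation}
Indeed the simply connected cover of the connected automorphism group of $X$ is semisimple, so it acts trivially on $\det H^{0}(X,kH)$. The trivialising section of $H$ has weight $-\iota^{-1}\sum c_{e}$, because its $\iota$-th power is a constant multiple of $\bigwedge\partial/\partial z_{e}$.

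We split $T$ into blocks $T_{0}\oplus\dots\oplus T_{m}$, of dimensions $n_{i}$, with $n_{0}=1$.
\begin{itemize}
\item For the Grassmannian, $T_{0}$ is the $(1,1)$ entry, $T_{1}$ is the rest of the first row, $T_{2}$ is the rest of the first column and $T_{3}$ is what remains. Put $L_{0}={\rm SL}_{r-1}\times {\rm SL}_{s-1}$.
\item For symmetric matrices, $T_{0}$ is the $(1,1)$ entry, $T_{1}$ is the rest of the first row and $T_{2}$ is what remains. Put $L_{0}={\rm SL}_{r-1}$.
\item For skew matrices, $T_{0}$ is the $(1,2)$ entry, $T_{1}$ is the rest of the first two rows and $T_{2}$ is what remains. Put $L_{0}={\rm SL}_{2}\times {\rm SL}_{r-2}$.
\end{itemize}
The semisimple group $L_{0}\subset L$ acts irreducibly on each block. In all cases $n_{m}=n-\iota+1$, and in the last two cases $n_{1}=\iota-2$. Write $z_{0}$ for the co-ordinate on $T_{0}$. The $L$-orbit of $T_{0}$ spans $T$, and $df(p)\neq 0$. So after acting by $L$ we may suppose that
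\begin{equation}\label{eq:unit} \frac{\partial f}{\partial z_{0}}(p)\neq 0. \end{equation}

Give the co-ordinates in $T_{i}$ the {\it height} $4+i$. This grading comes from a one-parameter subgroup of $L$, so $V_{k}$ has a basis $h_{1},\dots,h_{N_{k}}$ of polynomials which are homogeneous for the height. Put
$$ W=h_{1}\wedge\dots\wedge h_{N_{k}}\in\Lambda^{N_{k}}\bC[T], $$
and let $W_{0}$ be the component of $W$ of lowest total degree in $z_{0}$.

\begin{lem}
The tensor $W_{0}$ is homogeneous in the variables of each block $T_{i}$, of degree $e_{i}$ say. The numbers $\epsilon_{i}=e_{i}/kN_{k}$ converge as $k\rightarrow\infty$, and
$$ \lim\epsilon_{0}=\frac{1}{n+1},\qquad \lim\frac{\epsilon_{i}}{n_{i}}\leq\frac{1}{\iota-\kappa}\quad (i\geq 1). $$
\end{lem}

The divisor of $z_{0}\in V_{1}$ on $X$ is reduced and irreducible, since $H$ generates the Picard group. Hence the elements of $V_{k}$ which are divisible by $z_{0}^{j}$ as polynomials form the subspace $z_{0}^{j}V_{k-j}$. It follows that $e_{0}=\sum_{j\geq 1}N_{k-j}$, which gives the first limit.

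The other degrees are determined by (\ref{eq:weight}), applied to scalar multiplication and to the scaling of rows and columns. In all cases $\sum\epsilon_{i}=n/\iota$. For the Grassmannian,
$$ \epsilon_{0}+\epsilon_{1}=s/\iota,\qquad \epsilon_{0}+\epsilon_{2}=r/\iota, $$
so $\epsilon_{1}/n_{1}$ and $\epsilon_{2}/n_{2}$ are at most $r/(r-1)\iota=1/(\iota-\kappa)$. In the other two cases $2\epsilon_{0}+\epsilon_{1}=1$, so $\epsilon_{1}/n_{1}\leq 1/(\iota-2)$. Finally these equations give $\epsilon_{m}=(n-\iota)/\iota+\epsilon_{0}$ in all cases. As $1/(n+1)\leq 1/\iota$, the limit of $\epsilon_{m}/n_{m}$ is at most $1/\iota$. This proves Lemma 1.

\

Let $K\supset\bC$ be a field with a valuation $v$ which is trivial on $\bC$. The valuation of a tensor with coefficients in $K$ means the least valuation of its coefficients in the monomial basis. For a block diagonal matrix $B=(B_{i})$, invertible over $K$, write $B\cdot W_{0}$ for the result of the substitution $z=Bt$.

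\begin{lem}
We have $v(B\cdot W_{0})\leq\sum_{i}(e_{i}/n_{i})\,v(\det B_{i})$.
\end{lem}

Consider the action of $\Gamma=\prod {\rm SL}(T_{i})$ on the tensors of the same multidegree as $W_{0}$. By Kempf's theorem (\cite{Ke}, Section 3), the stabiliser of a non-zero unstable vector lies in a proper parabolic subgroup. The group $L_{0}$ is semisimple, so it fixes $W$, and hence also $W_{0}$. Its image in $\Gamma$ lies in no proper parabolic subgroup, because it acts irreducibly on each block. Thus $W_{0}$ is semistable: there is a $\Gamma$-invariant homogeneous polynomial $\Pi$, of some degree $\rho>0$, with $\Pi(W_{0})\neq 0$. Then
$$ \Pi(B\cdot W_{0})=\Pi(W_{0})\prod_{i}(\det B_{i})^{\rho e_{i}/n_{i}}. $$
The left hand side has valuation at least $\rho\,v(B\cdot W_{0})$, and Lemma 2 follows.

\subsection{The Wronskian}

Now let $v$ be a monomial valuation at $p$. Let $K$ be the field of fractions of $\bC\{y_{1},\dots,y_{n}\}$ and let $O\subset K$ be the valuation ring. We regard the co-ordinates $z_{e}$, and all polynomials in them, as elements of $O$ by means of $\Phi$. Introduce formal variables $t_{1},\dots,t_{n}$, and define a ring homomorphism from $\bC\{y\}$ to $O[[t]]$ by
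$$ g\mapsto\tilde{g}=g(y_{1}e^{t_{1}},\dots,y_{n}e^{t_{n}}). $$
The operators $y_{a}\partial/\partial y_{a}$ multiply monomials by constants. Therefore
\begin{equation}\label{eq:coeff} \mbox{every coefficient of $\tilde{g}$ has valuation at least $v(g)$.} \end{equation}
Write $\tilde{z}=z+\zeta(t)$, so that $\zeta(t)=Ct+O(t^{2})$, where $C=(y_{a}\partial z_{e}/\partial y_{a})$ has entries in $O$. Its determinant is $y_{1}\cdots y_{n}J$, so $v(\det C)=A(v)$.

A change of the variables $t$ by an element of ${\rm GL}_{n}(O)$ preserves (\ref{eq:coeff}). Order the $z_{e}$ by blocks, with $z_{0}$ first. Since $O$ is a valuation ring, column operations over $O$ make $C$ upper triangular. We do this, and then index the variables $t$ in the same way as the $z_{e}$, with the same heights. Let $B=(B_{i})$ be the block diagonal part of $C$, and put $a_{i}=v(\det B_{i})$. Then $\sum a_{i}=A(v)$.

The first column of $C$ has just one non-zero entry, $B_{0}$. So the coefficient of $t_{0}$ in $\tilde{f}=f(z+\zeta(t))$ is $B_{0}\,\partial f/\partial z_{0}$. By (\ref{eq:unit}) and (\ref{eq:coeff}),
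\begin{equation}\label{eq:a0} a_{0}\geq v(f). \end{equation}

Let $g_{1},\dots,g_{N_{k}}$ be any basis of $V_{k}$, scaled so that its exterior product is $W$. Translation by $z\in K^{n}$ acts on $V_{k}\otimes K$ with determinant $1$. Hence, in the exterior power of $K[[t]]$,
\begin{equation}\label{eq:wr} \bigwedge_{j}\tilde{g}_{j}=\bigwedge_{j}g_{j}(z+\zeta(t))=\bigwedge_{j}h_{j}(\zeta(t)). \end{equation}
The coefficients of the left hand side are generalised Wronskians of the $g_{j}$. By (\ref{eq:coeff}) they all have valuation at least $\sum v(g_{j})$.

On the right hand side we take the part of lowest height. Each component of $\zeta(t)$ is the corresponding component of $Bt$ plus terms of greater height. This holds for the linear terms because $C$ is triangular, and for the non-linear terms because they have height at least $8$, while the variables have height at most $7$. So the part of lowest height in (\ref{eq:wr}) is $B\cdot W$. Its component of lowest degree in $t_{0}$ is $B\cdot W_{0}$. By Lemma 2,
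$$ \sum_{j}v(g_{j})\leq v(B\cdot W_{0})\leq\sum_{i}\frac{e_{i}}{n_{i}}\,a_{i}. $$
The $a_{i}$ are non-negative and do not depend on $k$. Dividing by $kN_{k}$ and using Lemma 1, we get
$$ S(v)\leq\frac{a_{0}}{n+1}+\frac{A(v)-a_{0}}{\iota-\kappa}. $$
The right hand side decreases as $a_{0}$ increases, so Proposition 1 follows from (\ref{eq:a0}).

\section{Extension of sections from the divisor}

We now prove Proposition 2. It is easy to extend a section locally. Two local extensions differ by derivatives of the section, so we construct a singular weight on $X$ which controls these derivatives as well.

\subsection{Local extensions}

Choose a general point of $F$, on a model $\mu:\tilde{D}\rightarrow D$, with image $p\in D$. Take co-ordinates $y_{1},\dots,y_{n-1}$ centred at this point, with $F=\{y_{1}=0\}$. The Jacobian of $\mu$ is a unit times $y_{1}^{A-1}$.

Choose finitely many open sets $U''_{\alpha}\Subset U'_{\alpha}\Subset U_{\alpha}$ in $X$, such that the $U''_{\alpha}$ cover $D$ and $p\in U''_{1}$. We require that $H$ is trivialised over $U_{\alpha}$ and that $U_{\alpha}$ is a polydisc with co-ordinates $(x,u)$, where $u$ is the function representing $f$. For a section $s$ of $jH$ on $D$, let $s^{\alpha}$ be its extension to $U_{\alpha}$ which is independent of $u$.

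In the chart $U_{1}$ define $\Phi(y)=(\mu(y_{1},\dots,y_{n-1}),y_{n})$. Let $v$ be the monomial valuation in which $y_{1}$ has weight $1$, $y_{n}$ has weight $b$ and the other variables have weight $0$. Then
$$ v(f)=b,\qquad A(v)=A+b,\qquad v(s^{1})=\ord_{F}(s). $$

Now fix $k$ and $\lambda\leq\sigma k$. We may assume $\lambda>0$, since otherwise any extension will do. For $i\geq 0$ put
$$ E_{i}=\{s\in H^{0}(D,(k+id)H):\ \ord_{F}(s)\geq\lambda-iA\}, $$
and let $\fb_{i}\subset\cO_{D}$ be the ideal generated by $E_{i}$. Our task is to extend the sections in $E_{0}$. Since $H$ is globally generated, $\fb_{i}\subset\fb_{i+1}$, and $\fb_{l}=\cO_{D}$ for $l=\lceil\lambda/A\rceil$.

\begin{lem}
Any local holomorphic vector field on $D$ maps $\fb_{i}$ into $\fb_{i+1}$.
\end{lem}

First, a vector field defined near $p$ lowers $\ord_{F}$ by at most $A$. Indeed the holomorphic matrix $(y_{a}\partial x_{e}/\partial y_{a})$, of size $n-1$, has determinant of order $A$ along $F$. So the vector field is a combination of the operators $y_{a}\partial/\partial y_{a}$, with coefficients of order at least $-A$.

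Global vector fields $\xi,\xi'$ on $X$ act as derivations of the ring $\bigoplus H^{0}(X,jH)$. The derivation $(\xi f)\xi'-(\xi' f)\xi$ has degree $d$ and kills $f$, so it descends to $\bigoplus H^{0}(D,jH)$. In a local trivialisation it is a vector field on $D$ plus a multiplication operator. Hence it maps $E_{i}$ into $E_{i+1}$. These vector fields span the tangent space of $D$ at each point, because $X$ is homogeneous and $D$ is smooth. Lemma 3 follows.

\

Fix a Hermitian metric on $H$ with positive curvature form $\omega$, normalised so that $dd^{c}\log\vert s\vert\geq-j\omega$ for local sections $s$ of $jH$. Let $\vert E_{i}^{\alpha}\vert$ be the maximum of $\vert s^{\alpha}\vert$ as $s$ runs over a fixed basis of $E_{i}$.

For $s\in E_{i}$, expand $s^{\gamma}$ in powers of $u$ in the chart $U_{\alpha}$. The constant term is $s^{\alpha}$, and the coefficient of $u^{j}$ is obtained from $s$ by a differential operator of order at most $j$. By Lemma 3 it lies in $\fb_{i+j}$. By compactness, on a neighbourhood of $D$ in $U'_{\alpha}\cap U'_{\gamma}$ we have
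\begin{equation}\label{eq:overlap}
\vert s^{\gamma}-s^{\alpha}\vert\leq
\begin{cases}
C\max_{i<j\leq l}\vert f\vert^{j-i}\vert E_{j}^{\alpha}\vert & (i<l),\\
C\vert f\vert\,\vert E_{l}^{\alpha}\vert & (i=l).
\end{cases}
\end{equation}
Constants $C$ in this section may depend on $k$ and $\lambda$. They will not enter the final estimate.

\subsection{A global weight}

For a small parameter $\eta>0$ and $0\leq i\leq l$ put
$$ Q_{i}^{\alpha}=\left(\frac{\vert f\vert}{\eta}\right)^{i}\vert E_{i}^{\alpha}\vert,\qquad \theta_{i}=\frac{k}{k+2id}, $$
and define a function on $U_{\alpha}$ by
$$ \psi_{\alpha}=\max\left\{\theta_{0}\log Q_{0}^{\alpha},\ \dots,\ \theta_{l}\log Q_{l}^{\alpha},\ \frac{k}{d}\log\frac{\vert f\vert}{\eta}\right\}. $$
The sections $f^{i}s^{\alpha}$, for $s\in E_{i}$, have degree $k+2id$. Thus $dd^{c}\psi_{\alpha}\geq-k\omega$. Since $i\theta_{i}<k/2d$, there is a number $R\geq 1$, independent of $\eta$, such that the last term is the largest on $U'_{\alpha}\cap\{\vert f\vert\geq R\eta\}$. Let $\Omega=\{\vert f\vert<2R\eta\}$.

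\begin{lem}
For $\eta$ sufficiently small there is a function $\psi$ on $X$, locally bounded on $X\setminus D$, with $dd^{c}\psi\geq-(k+\frac{1}{2})\omega$ and $\psi=\psi_{\alpha}+O(1)$ on $U'_{\alpha}\cap\Omega$.
\end{lem}

In this proof the constants are independent of $\eta$. On $U'_{\alpha}\cap\Omega$ the $Q_{j}^{\alpha}$ and $e^{\psi_{\alpha}}$ are bounded above. The $\theta_{j}$ decrease with $j$, so for $j\geq i$
$$ Q_{j}^{\alpha}\leq e^{\psi_{\alpha}/\theta_{j}}\leq Ce^{\psi_{\alpha}/\theta_{i}}. $$
Multiply (\ref{eq:overlap}) by $(\vert f\vert/\eta)^{i}$. On $U'_{\alpha}\cap U'_{\gamma}\cap\Omega$ we get
$$ Q_{i}^{\gamma}\leq Q_{i}^{\alpha}+C\eta\max_{j\geq i}Q_{j}^{\alpha}\leq(1+C\eta)\,e^{\psi_{\alpha}/\theta_{i}}. $$
Hence $\psi_{\gamma}\leq\psi_{\alpha}+C_{1}\eta$ on this set, for a fixed $C_{1}$, and the same holds with $\alpha$ and $\gamma$ interchanged.

Choose smooth functions $\chi_{\alpha}:X\rightarrow[-1,0]$, equal to $0$ on $U''_{\alpha}$ and to $-1$ outside a compact subset of $U'_{\alpha}$. Fix $\varepsilon>0$ with $\varepsilon\,dd^{c}\chi_{\alpha}\geq-\frac{1}{2}\omega$ for all $\alpha$. Then take $\eta$ so small that $C_{1}\eta<\varepsilon$ and the $U''_{\alpha}$ cover $\Omega$. At a point of $\Omega$ define
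$$ \psi=\max_{\alpha}\,(\psi_{\alpha}+\varepsilon\chi_{\alpha}), $$
where $\alpha$ runs over the indices for which the point lies in $U'_{\alpha}$. Near the boundary of $U'_{\gamma}$ the term with index $\gamma$ is dominated by one with $\chi_{\alpha}=0$. So $\psi$ is locally the maximum of a fixed collection of these terms, and it satisfies the curvature inequality. Where $\vert f\vert\geq R\eta$ it equals $(k/d)\log(\vert f\vert/\eta)$, and we extend it over $X$ by this formula. This proves Lemma 4.

\subsection{Correcting the local extensions}

Fix $\eta$ and $\psi$ as in Lemma 4. Let $\cJ$ be the sheaf of holomorphic functions $h$ with $\vert h\vert^{2}e^{-2\psi}$ locally integrable. We have $(k-d)H=K_{X}+(k-d+\iota)H$ and $k-d+\iota>k+\frac{1}{2}$. Nadel's vanishing theorem \cite{Na} therefore gives
\begin{equation}\label{eq:nadel} H^{1}(X,\cO((k-d)H)\otimes\cJ)=0. \end{equation}

Let $g\in E_{0}$. Cover $X$ by the sets $U'_{\alpha}\cap\Omega$, on which we take the sections $g^{\alpha}$, and by $X\setminus D$, on which we take $g^{\infty}=0$. For $j\geq 1$ we have
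$$ Q_{j}^{\alpha}=(Q_{j}^{\alpha})^{\theta_{j}}(Q_{j}^{\alpha})^{1-\theta_{j}}\leq Ce^{\psi}\vert f\vert^{1-\theta_{1}}. $$
So (\ref{eq:overlap}), with $i=0$, shows that near $D$
$$ \left\vert\frac{g^{\alpha}-g^{\gamma}}{f}\right\vert^{2}e^{-2\psi}\leq C\vert f\vert^{-2\theta_{1}}. $$
This is integrable, since $\theta_{1}<1$. Away from $D$ the sheaf $\cJ$ is trivial. Thus the sections $(g^{\alpha}-g^{\gamma})/f$, now allowing the index $\infty$, form a cocycle with values in $\cO((k-d)H)\otimes\cJ$. By (\ref{eq:nadel}) they can be written as $h_{\alpha}-h_{\gamma}$, with the $h_{\alpha}$ in this sheaf. Then $G=g^{\alpha}-fh_{\alpha}$ is a global section of $kH$ which restricts to $g$. Since $\vert g^{1}\vert\leq Ce^{\psi}$, the function $\vert G\vert^{2}e^{-2\psi}$ is integrable near $p$.

It remains to estimate $v(G)$. Fix a small $c>0$ and, for $0<\rho<1$, consider the polydisc
$$ \Delta_{\rho}=\{\vert y_{1}\vert<c\rho,\ \ \vert y_{2}\vert,\dots,\vert y_{n-1}\vert<c,\ \ \vert y_{n}\vert<c\rho^{b}\}. $$
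On its image under $\Phi$ we have $Q_{i}^{1}\leq C\rho^{ib+\lambda-iA}$. Our choice of $b$ gives
$$ ib+\lambda-iA=\lambda+2id\sigma\geq\lambda\left(1+\frac{2id}{k}\right)=\frac{\lambda}{\theta_{i}}, $$
and also $bk/d\geq\lambda$. Hence $e^{\psi}\leq C\rho^{\lambda}$ on $\Phi(\Delta_{\rho})$. The map $\Phi$ is injective away from $\{y_{1}=0\}$, so
$$ \int_{\Delta_{\rho}}\vert G\circ\Phi\vert^{2}\vert J\vert^{2}\leq C\rho^{2\lambda}. $$
Monomials are orthogonal on $\Delta_{\rho}$, so the integral is at least a positive constant times $\rho^{2(v(G)+A(v))}$. Letting $\rho\rightarrow 0$, we obtain $v(G)\geq\lambda-A(v)=\lambda-A-b$. This completes the proof of Proposition 2, and with it the proof of Theorem 1.

\section{Application to cone singularities}

We consider metrics on $X$ with cone angle $2\pi\beta$ along $D$, in the sense of \cite{Do}, \cite{JMR}, which satisfy
$$ {\rm Ric}(\omega_{\beta})=(\iota-(1-\beta)d)\,\omega_{\beta}+2\pi(1-\beta)[D],\qquad [\omega_{\beta}]=2\pi c_{1}(H). $$
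Put
$$ \beta_{*}=\frac{\iota-d}{dn}. $$

\begin{thm}
Let $(X,D)$ be as in part (a) or part (b) of Theorem 1, and let $0<\beta<1$. There is a K\"ahler--Einstein metric on $X$ with cone angle $2\pi\beta$ along $D$ if and only if $\beta>\beta_{*}$.
\end{thm}

For a divisor $F$ over $X$ and a real number $c$ write
$$ \Theta_{c}(F)=A(F)-c\,\ord_{F}(f)-(\iota-cd)S(F). $$
This is an affine function of $c$. We estimate it at the three points $0<\frac{3}{4}<1-\beta_{*}$; the last inequality holds because $\beta_{*}<1/d\leq\frac{1}{4}$.

At $c=0$ we have $\Theta_{0}\geq 0$, since $X$ is K-semistable. If the centre of $F$ is not contained in $D$ it follows that $\Theta_{c}(F)\geq cd\,S(F)$ for all $c\geq 0$. In the next two paragraphs we may therefore suppose that the centre lies in $D$.

At $c=\frac{3}{4}$ we use Proposition 1. Since $(\iota-\kappa)/(n+1)<\frac{1}{4}$, it gives
$$ (\iota-\kappa)S(F)\leq A(F)-\tfrac{3}{4}\,\ord_{F}(f). $$
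Thus $\Theta_{3/4}(F)\geq(\frac{3}{4}d-\kappa)S(F)$. The coefficient is positive in all the cases of Theorem 1.

At $c=1-\beta_{*}$ we use the adjunction theorem of Abban and Zhuang (\cite{AZ}, Theorem 3.2), applied to the divisor $D$ and the pair $(X,cD)$. Here $S(D)=1/d(n+1)$, and the refinement of the linear series by $D$ consists of the complete series $H^{0}(D,(k-jd)H)$. The theorem then reads
$$ \frac{A(F)-c\,\ord_{F}(f)}{S(F)}\geq\min\left\{(1-c)\,d(n+1),\ \frac{n+1}{n}\,\delta(D,H)\right\}. $$
For $c=1-\beta_{*}$ the first entry equals $(\iota-d)(n+1)/n$, which is $\iota-cd$. By Theorem 1 the second entry is at least as large. So $\Theta_{1-\beta_{*}}\geq 0$.

By linear interpolation, for each $c\in(0,1-\beta_{*})$ there is an $\varepsilon_{c}>0$ with $\Theta_{c}(F)\geq\varepsilon_{c}S(F)$ for all $F$. For rational $c$ this says that the pair $(X,cD)$ has stability threshold greater than $1$, so its log Mabuchi functional is coercive \cite{BBJ}. The functional depends affinely on $c$ (\cite{LS}, Proposition 1.7), so it is coercive for all real $c$ in the interval. By \cite{JMR}, coercivity gives a K\"ahler--Einstein metric with cone angle $2\pi(1-c)$. This proves existence for $\beta>\beta_{*}$.

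For $\beta<\beta_{*}$ there is no solution, by \cite{LS}, Theorem 1.4. For $\beta=\beta_{*}$, consider the degeneration of $X$ to the projective cone over $D$. Its log Futaki invariant is a multiple of $\Theta_{1-\beta_{*}}(D)=0$. It is not a product configuration, since the cone is singular. The pair is therefore not K-polystable, and by Berman's theorem \cite{Be} it has no K\"ahler--Einstein metric. This proves Theorem 2.

\begin{cor}
For $(X,D)$ as in Theorem 2, the complement $X\setminus D$ has a complete Ricci-flat K\"ahler metric. For each $e\geq 2$ dividing $d$, the cyclic cover of $X$ of degree $e$ branched along $D$ is a K\"ahler--Einstein Fano manifold.
\end{cor}

The first statement is the theorem of Tian and Yau \cite{TY}, whose hypothesis that $D$ be K\"ahler--Einstein is supplied by Theorem 1. For the second, note that $1/e\geq 1/d>\beta_{*}$. The metric with cone angle $2\pi/e$ lifts to a smooth K\"ahler--Einstein metric on the cover, as in \cite{LS}.

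\section{Remaining questions}

The inequality (\ref{eq:main}) has the approximate form
$$ \delta(D,H)\gtrsim\iota-\kappa-\iota^{2}/n, $$
and we need the right hand side to exceed $\iota-d$. The term $\kappa$ is the cost of working with a single tangent hyperplane in Section 3. The term $\iota^{2}/n$ is the cost of giving the normal direction a weight at least $A$ in Section 4. For projective spaces and quadrics the latter is comparable to $\iota$, and we get no existence result. In that setting the second fundamental form of $D$ would have to be used, whereas Proposition 1 sees only $df$.

We have also left open the lowest degrees, Grassmannians with $n\leq 5\iota$, and complete intersections of higher codimension. It seems reasonable to expect that every smooth Fano hypersurface of degree at least $2$ in these spaces is K\"ahler--Einstein. The proof of Proposition 2 uses only the homogeneity of $X$ and the smoothness of the Fano divisor $D$, so for other homogeneous spaces of Picard number one the missing ingredient is an analogue of Proposition 1.

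\end{document}
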